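\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Determinants on Hecke congruence covers]{Determinants of Laplacians on Hecke congruence covers of prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

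\begin{abstract}
Let $M$ be a closed Riemannian manifold or a finite graph whose fundamental group has a Zariski dense representation in $\SL_2(\Q)$, or in an inner form of it. We determine the second term in the asymptotics of the determinant of the Laplacian on the Hecke covers $M_0(p)$. Its logarithm is at most $\log\log p$ in absolute value outside a power-saving set of primes, and it has a non-degenerate limiting distribution, given by a series in a random multiplicative function. The results are unconditional. They apply to $Z'(1)$ for compact Shimura curves and for a dense set of closed hyperbolic surfaces, and to spanning trees in Schreier expanders on the projective line.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Determinants in families of covers and main result}
Let $M$ be a closed connected Riemannian manifold or a finite connected graph, and let $\det\Delta_M$ be the zeta-regularized product of the non-zero eigenvalues of its Laplacian. For a graph this is the number of vertices times the number of spanning trees. For a hyperbolic surface it equals $Z_M'(1)$ up to a factor depending only on the genus, where $Z_M$ is the Selberg zeta function \cite{Sarnak}.

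In many families of covers, $\log\det\Delta$ is known to grow linearly with the degree, with a slope computed on an infinite cover. This is due to McKay \cite{McKay} and Lyons \cite{Lyons} for graphs. See Bergeron--Venkatesh \cite{BV} for analytic torsion and Naud \cite{Naud} for surfaces. The next term is less well understood. For random cubic graphs it has a limiting distribution, by Greenhill--Kwan--Wind \cite{GKW}. For congruence covers, Jorgenson--Kramer \cite{JK} have bounded special values of the Selberg zeta function, but we know of no result that identifies the second term. We do so here for Hecke covers of prime level.

Let $\mathbf B$ be a quaternion algebra over $\Q$, possibly the matrix algebra, and let $\mathbf B^1$ be its group of elements of norm one. Fix a homomorphism $\pi_1(M)\to\mathbf B^1$ with Zariski dense image $\Gamma$, and let $\widetilde M$ be the associated regular cover of $M$, with deck group $\Gamma$. For all large primes $p$, reduction gives a surjection $\pi_p\colon\Gamma\to\SL_2(\F_p)$ \cite{MVW}. Let $\Gamma_0(p)$ be the preimage of the upper triangular matrices, and put
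$$
M_0(p)=\Gamma_0(p)\backslash\widetilde M,\qquad M(p)=\ker(\pi_p)\backslash\widetilde M .
$$
Then $M_0(p)$ is a cover of $M$ of degree $p+1$, and it is covered by $M(p)$. We use the following form of super-approximation. It combines expansion in the Cayley graphs of $\pi_p(\Gamma)$ with the comparison principle of Brooks and Burger \cite{Brooks,Burger}.

\begin{theorem}[Bourgain--Gamburd \cite{BG}, Salehi Golsefidy--Varj\'u \cite{SGV}]\label{thm:gap}
There is $c_0>0$ such that, for all large primes $p$, the smallest non-zero eigenvalue of the Laplacian on $M(p)$ is at least $c_0$.
\end{theorem}

Let $\mathcal E$ be the logarithm of the $L^2$-determinant of the Laplacian for the cover of $M$ with deck group $\Gamma/(\Gamma\cap\{\pm1\})$, defined in \eqref{eq:L2}. We define $\xi_p$ by
\begin{equation}\label{eq:xi}
\log\det\Delta_{M_0(p)}=p\,\mathcal E+\log\det\Delta_M+\xi_p .
\end{equation}
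Theorem \ref{thm:gap} and the logarithmic girth of the covers give $\xi_p=O(p^{1-c})$, see Remark \ref{rem:all}. We will show that $\xi_p$ is typically bounded.

To describe its distribution, let $k_t$ be the heat kernel of $\widetilde M$, let $F$ be a relatively compact fundamental domain for $\Gamma$, and put
$$
\mu_t(\gamma)=\int_F k_t(z,\gamma z)\,dz,\qquad d(\gamma)=\tr(\gamma)^2-4 .
$$
Here $\tr$ is the reduced trace, and on a graph integrals are sums over vertices. For each square-free integer $D$, of either sign, put
$$
\Gamma_D=\{\gamma\in\Gamma: d(\gamma)\in D\,\Q^{\times2}\},\qquad W(D)=\int_0^\infty\mu_t(\Gamma_D)\,\frac{dt}{t}.
$$
Let $\varepsilon(-1),\varepsilon(2),\varepsilon(3),\varepsilon(5),\dots$ be independent uniform signs, indexed by $-1$ and the primes. Extend $\varepsilon$ multiplicatively to the square-free integers.

\begin{theorem}[Main theorem]\label{thm:main}
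There is $c>0$, depending only on $M$ and the representation, such that the following hold.
\begin{enumerate}[(i)]
\item For all large $x$ and all $y\geqslant0$, the proportion of primes $p\in(x,2x]$ with $|\xi_p|>y$ is
$$
O\big(\exp(-ce^{y})+x^{-c}\big).
$$
In particular, $|\xi_p|\leqslant\log\log p$ for all but $O(x^{1-c})$ primes $p\leqslant x$.
\item We have $\sum_D W(D)^2<\infty$. For $p$ uniform among the primes in $(x,2x]$, the variable $\xi_p$ converges in distribution, as $x\to\infty$, to
$$
\xi=-\sum_D W(D)\,\varepsilon(D),
$$
where the series converges in $L^2$. The mean of $\xi_p$ tends to $-W(1)$.
\item The variable $\xi$ is unbounded below. Hence \eqref{eq:xi} has no constant term, and $\liminf_p\xi_p=-\infty$.
\end{enumerate}
\end{theorem}

The group $\Gamma$ need not be arithmetic or discrete, and no hypothesis on $L$-functions is made. The limit is a geometric counterpart of the Chowla--Erd\H os distribution of $L(1,\chi)$ \cite{CE}. For the exceptional primes in (i) we obtain nothing beyond $O(p^{1-c})$.

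\subsection{Surfaces and Schreier graphs}\label{sec:examples}
Suppose that $X$ is a closed oriented hyperbolic surface whose holonomy lifts to $\mathbf B^1\subset\SL_2(\mathbb R)$. This covers compact Shimura curves over $\Q$ without elliptic points. It also covers the surfaces with holonomy in $\SL_2(\Q)$, which are dense in moduli space by Takeuchi \cite{Takeuchi}. Put
$$
Z_D=\prod_{\gamma}\prod_{j\geqslant1}\big(1-e^{-j\,l(\gamma)}\big),
$$
where $\gamma$ runs over the primitive conjugacy classes in $\Gamma_D$ and $l(\gamma)$ is the length of the corresponding geodesic.

\begin{cor}\label{cor:surface}
For all but $O(x^{1-c})$ primes $p\leqslant x$ we have
$$
\frac1{\log p}\leqslant\frac{Z_{X_0(p)}'(1)}{Z_X'(1)}\leqslant\log p .
$$
The ratio converges in distribution to the random Euler product $\prod_D Z_D^{\varepsilon(D)}$.
\end{cor}

For a second example, let $M$ be a bouquet of two circles, sent to the matrices $\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$. They freely generate a thin subgroup of $\SL_2(\Z)$. The cover $M_0(p)$ is the $4$-regular graph on $\mathbb P^1(\F_p)$ that joins $z$ to $z+3$ and to $z/(3z+1)$. Here $e^{\mathcal E}=27/8$ is McKay's constant \cite{McKay}, so the graph has exactly
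$$
\frac{e^{\xi_p}}{p+1}\Big(\frac{27}{8}\Big)^{p}
$$
spanning trees, with $\xi_p$ as in Theorem \ref{thm:main}.

\subsection{Outline of proof}
By the heat trace formula, $\xi_p=-\int_0^\infty R_p(t)\,dt/t$, where
\begin{equation}\label{eq:R}
R_p(t)=\sum_{\gamma\neq\pm1}\mu_t(\gamma)\left(\leg{d(\gamma)}{p}+p\cdot\mathbf 1_{\gamma\equiv\pm1\ (p)}\right).
\end{equation}
The bracket is the number of fixed points of $\gamma$ on $\mathbb P^1(\F_p)$, minus one. We prove that the average of $|R_p(t)|$ over $p\in(x,2x]$ decays exponentially in $t$, uniformly in $x$. Only bounded times then matter, and for these the Legendre symbols behave like independent signs.

The formula for the fixed points, and the technique of averaging it over $p$, appear in the work of Soares \cite{Soares} on spectral gaps. There the character sums are bounded under the generalized Riemann hypothesis, and only matrices too small to be congruent to $\pm1$ occur. We have to treat all times up to a large multiple of $\log p$, beyond which Theorem \ref{thm:gap} takes over. This raises two difficulties.

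First, the conductors are as large as an arbitrary fixed power of $p$. Linnik's argument with the large sieve \cite{Linnik} shows that few characters fail to cancel over the primes. We show that $\mu_t$ gives exponentially small mass to each square class, so these characters do no harm.

Second, elements congruent to $\pm1$ carry the weight $p$. Counting the prime divisors of each element bounds their average contribution by $O(t)$, which does not decay. We therefore show that, with exponentially high probability, $\gamma$ is not congruent to $\pm1$ modulo \emph{any} large prime. This is a statement of the type of Ekedahl's sieve \cite{Ekedahl}. We prove it with an auxiliary polynomial, using Siegel's lemma in a way similar to Walsh \cite{Walsh}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the heat kernel estimates and the formula for $\xi_p$. Theorem \ref{thm:main} and Corollary \ref{cor:surface} are proved in Section \ref{sec:proof}.

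\subsection{Notation}
Implied constants may depend on $M$ and on the representation. The letters $p$ and $\ell$ denote primes larger than a constant depending on the same data. We write $\mathcal P(x)$ for the set of primes in $(x,2x]$ and $\E_x$ for the average over $p\in\mathcal P(x)$, always with $x$ large. A non-negative function on $\Gamma$ is also regarded as a measure. Euler's gamma function is written $\mathsf G(s)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinates and reduction}
Choose a standard basis $1,\mathbf i,\mathbf j,\mathbf{ij}$ of $\mathbf B$, with $\mathbf i^2=a$ and $\mathbf j^2=b$ non-zero integers. Let $v_0(\gamma),\dots,v_3(\gamma)$ be the coordinates of $\gamma$, and put
$$
v(\gamma)=(v_1(\gamma),v_2(\gamma),v_3(\gamma)).
$$
Then $\tr\gamma=2v_0(\gamma)$ and $v(\gamma^{-1})=-v(\gamma)$ for $\gamma\in\Gamma$.

Let $|\gamma|$ be the word length for a finite symmetric generating set of $\Gamma$. Choose a positive multiple $Q$ of $2ab$ such that left multiplication by each generator has a matrix with entries in $Q^{-1}\Z$ and absolute row sums at most $Q$. For every integer $n\geqslant|\gamma|$ we then have
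\begin{equation}\label{eq:height}
Q^nv_i(\gamma)\in\Z,\qquad |Q^nv_i(\gamma)|\leqslant Q^{2n}.
\end{equation}
The map $\pi_p$ is reduction of coordinates, followed by an isomorphism with the algebra of $2\times2$ matrices over $\F_p$. The norm equation determines $v_0^2$ from $v$. Hence at most two elements of $\SL_2(\F_p)$ have a given value of $v$, and $\gamma\equiv\pm1\pmod p$ if and only if $v(\gamma)\equiv0\pmod p$.

\begin{lemma}[Fixed points]\label{lem:fix}
The number of fixed points of $\gamma$ on $\mathbb P^1(\F_p)$ is
$$
1+\leg{d(\gamma)}{p}+p\cdot\mathbf 1_{\gamma\equiv\pm1\ (p)} .
$$
Moreover, let $\gamma\neq\pm1$. Then
\begin{equation}\label{eq:single}
\E_x\big[p\cdot\mathbf 1_{\gamma\equiv\pm1\ (p)}\big]\ll|\gamma|,
\end{equation}
and $\gamma\equiv\pm1\pmod p$ implies $Q^{2|\gamma|}\geqslant p$.
\end{lemma}

\begin{proof}
The first statement is in \cite{Soares}. A scalar matrix fixes all $p+1$ lines and has $d=0$. Any other matrix fixes one line for each distinct root in $\F_p$ of its characteristic polynomial, whose discriminant is $d$.

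If $\gamma\ne\pm1$, then $Q^{|\gamma|}v_i(\gamma)$ is a non-zero integer for some $i\in\{1,2,3\}$. It has absolute value at most $Q^{2|\gamma|}$, and it is divisible by every $p$ with $\gamma\equiv\pm1\pmod p$. It has $O(|\gamma|/\log x)$ prime factors in $\mathcal P(x)$, and $|\mathcal P(x)|\gg x/\log x$.
\end{proof}

\subsection{Heat measures}
For $t\geqslant1$ put
$$
m_t(\gamma)=\sup_{z,w\in F}k_t(z,\gamma w),
$$
so that $\mu_t\ll m_t$.

\begin{lemma}[Basic estimates]\label{lem:heat}
There are constants $A,C\geqslant1$ such that the following hold for $t,u\geqslant1$.
\begin{enumerate}[(i)]
\item $m_{t+u}\ll m_t*m_u$.
\item $m_t(\Gamma)\ll1$, \ $\sum_\gamma e^{|\gamma|}m_t(\gamma)\ll e^{Ct}$, \ and \ $\sum_{|\gamma|>At}|\gamma|\,m_t(\gamma)\ll e^{-t}$.
\item For every $\ell$ and every $g\in\SL_2(\F_\ell)$,
$$
m_t(\pi_\ell^{-1}(g))\ll\ell^{-3}+e^{-c_0t}.
$$
In particular, $m_t(\gamma)\ll e^{-c_0t}$ for every $\gamma$.
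\end{enumerate}
In addition, for $0<t\leqslant1$,
\begin{equation}\label{eq:small}
\sum_{\gamma\neq1}e^{|\gamma|}\mu_t(\gamma)\ll t .
\end{equation}
\end{lemma}

\begin{proof}
We use two standard facts. The first is the Gaussian bound \cite{CLY}
$$
k_t(z,w)\ll t^{-\dim M/2}e^{-c\dist(z,w)^2/t}\qquad(0<t\leqslant2).
$$
On a graph it is replaced by $k_t(z,w)\leqslant(C't)^r/r!$, where $r=\dist(z,w)$. The second is the parabolic Harnack inequality \cite{LY}. Applied in each variable, it gives
\begin{equation}\label{eq:harnack}
m_t(\gamma)\ll\int_F\int_Fk_{t+1}(z,\gamma w)\,dz\,dw\qquad(t\geqslant1).
\end{equation}
On a graph, \eqref{eq:harnack} follows from the semigroup law and the positivity of $k_{1/2}$.

The action of $\Gamma$ is free and cocompact. Thus $\dist(z,\gamma z)\gg|\gamma|$ for $z\in F$, and balls in $\Gamma$ grow at most exponentially. The Gaussian bound now gives \eqref{eq:small}, and also $\sum_\gamma e^{|\gamma|}m_t(\gamma)\ll1$ for $1\leqslant t\leqslant2$.

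Part (i) follows from
$$
k_{t+u}(z,\gamma w)=\sum_{\alpha\in\Gamma}\int_Fk_t(z,\alpha z')\,k_u(z',\alpha^{-1}\gamma w)\,dz' .
$$
Summing \eqref{eq:harnack} over $\gamma$ gives the first bound in (ii). Iterating (i) gives the second. The third follows from the second with $A=2C+2$.

For (iii), let $k^{(\ell)}_t$ be the heat kernel of $M(\ell)$. By \eqref{eq:harnack}, we have $m_t(\pi_\ell^{-1}(g))\ll\sup k^{(\ell)}_{t+1}$. The spectral expansion, the Cauchy--Schwarz inequality and Theorem \ref{thm:gap} give
$$
\sup k_{t+1}^{(\ell)}\leqslant\frac1{\vol M(\ell)}+e^{-c_0t}\sup_zk_1^{(\ell)}(z,z).
$$
Here $\vol M(\ell)\gg\ell^3$ and $k_1^{(\ell)}(z,z)\leqslant m_1(\Gamma)\ll1$. The last assertion of (iii) follows on letting $\ell\to\infty$.
\end{proof}

\subsection{The determinant formula}
Put $\theta(t)=\mu_t(\Gamma\cap\{\pm1\})$. We have $\Tr e^{-t\Delta_M}=\mu_t(\Gamma)$. By Lemma \ref{lem:heat}, the function $\theta$ differs from this trace by $O(t)$ as $t\to0$, and $\theta(t)\ll e^{-c_0t}$ for $t\geqslant1$. Its Mellin transform therefore continues meromorphically to $\operatorname{Re}s>-1$, with at most a simple pole at $s=0$. We set
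\begin{equation}\label{eq:L2}
\mathcal E=-\frac{d}{ds}\Big|_{s=0}\ \frac1{\mathsf G(s)}\int_0^\infty\theta(t)\,t^{s-1}\,dt .
\end{equation}

\begin{lemma}\label{lem:det}
With $R_p$ as in \eqref{eq:R}, we have
$$
\xi_p=-\int_0^\infty R_p(t)\,\frac{dt}t,\qquad\text{and}\qquad R_p(t)\ll p\,e^{-c_0t}\quad(t\geqslant1).
$$
\end{lemma}

\begin{proof}
Write $\Gamma=\bigsqcup_i\Gamma_0(p)g_i$, so that $\bigcup_ig_iF$ is a fundamental domain for $\Gamma_0(p)$. Then
$$
\Tr e^{-t\Delta_{M_0(p)}}=\sum_{\gamma\in\Gamma}\mu_t(\gamma)\cdot\#\{i:g_i\gamma g_i^{-1}\in\Gamma_0(p)\}.
$$
The last factor counts the fixed points of $\gamma$ on $\mathbb P^1(\F_p)$. By Lemma \ref{lem:fix},
\begin{equation}\label{eq:trace}
\Tr e^{-t\Delta_{M_0(p)}}-\Tr e^{-t\Delta_M}=p\,\theta(t)+R_p(t).
\end{equation}
Both traces are $O(p)$ at $t=1$. By Theorem \ref{thm:gap}, both equal $1+O(pe^{-c_0t})$ for $t\geqslant1$. This proves the bound on $R_p$.

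By \eqref{eq:small}, we have $R_p(t)\ll pt$ for $t\leqslant1$. Hence $\int_0^\infty R_p(t)t^{s-1}dt$ is holomorphic near $s=0$. Take Mellin transforms in \eqref{eq:trace}, divide by $\mathsf G(s)$, and differentiate at $s=0$, using $1/\mathsf G(s)=s+O(s^2)$.
\end{proof}

\subsection{Tools from number theory}\label{sec:tools}
We use three classical results.

\emph{Siegel's lemma} \cite[\S2.9]{BoGu}. Consider at most $U/2$ homogeneous linear equations in $U$ unknowns, with integer coefficients bounded by $H\geqslant1$. They have a non-zero integer solution with entries bounded by $UH$.

\emph{The large sieve} \cite[Theorem 7.13]{IK}. For all complex numbers $a_n$,
$$
\sum_{q\leqslant Y}\ \sum_{\substack{\chi\bmod q\\ \text{primitive}}}\Big|\sum_{n\leqslant N}a_n\chi(n)\Big|^2\leqslant(N+Y^2)\sum_{n\leqslant N}|a_n|^2 .
$$

\emph{The Siegel--Walfisz theorem} \cite[Corollary 5.29]{IK}. For every $J>0$ and every non-principal character $\chi$ of modulus at most $(\log x)^J$, we have $\E_x\chi(p)\ll_J(\log x)^{-J}$.

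For a square-free integer $D\ne1$, there is a primitive character of conductor at most $4|D|$ whose value at each odd prime $p$ is $\leg Dp$. Different $D$ give different characters.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reducing the proof to heat traces}
The theorem rests on the following two estimates.

\begin{prop}[Heat trace on average]\label{prop:key}
There is $\kappa>0$ such that, for all large $x$ and all $t\geqslant1$,
$$
\E_x|R_p(t)|\ll e^{-\kappa t}.
$$
\end{prop}

\begin{lemma}[Square classes]\label{lem:square}
There is $c_1>0$ such that, for all $t\geqslant1$ and all square-free $D$,
$$
m_t(\Gamma_D)\ll e^{-c_1t},\qquad m_t(\{\gamma:d(\gamma)=0\})\ll e^{-c_1t}.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming these estimates]
For $T\geqslant1$ and $\gamma\neq\pm1$ put $w_T(\gamma)=\int_0^T\mu_t(\gamma)\,dt/t$. All sums over $\gamma$ in this proof omit $\pm1$. Recall that $\mu_t(\Gamma)=1+O(e^{-c_0t})$ for $t\geqslant1$. Together with Lemma \ref{lem:heat}, this gives a constant $C_0$ with
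\begin{equation}\label{eq:w}
\sum_\gamma w_T(\gamma)\leqslant\log T+C_0,\qquad\sum_\gamma e^{|\gamma|}w_T(\gamma)\ll e^{CT}.
\end{equation}
By Lemma \ref{lem:det},
\begin{equation}\label{eq:split}
-\xi_p=\sum_\gamma w_T(\gamma)\leg{d(\gamma)}p+U_p(T)+V_p(T),
\end{equation}
where
$$
U_p(T)=p\sum_{\gamma\equiv\pm1\ (p)}w_T(\gamma),\qquad V_p(T)=\int_T^\infty R_p(t)\,\frac{dt}t .
$$
Put $\nu=1/(4\log Q)$. For $p>x$, only elements with $|\gamma|\geqslant2\nu\log x$ occur in $U_p(T)$, by Lemma \ref{lem:fix}. They satisfy $|\gamma|\ll x^{-\nu}e^{|\gamma|}$. So \eqref{eq:single}, \eqref{eq:w} and Proposition \ref{prop:key} yield
\begin{equation}\label{eq:UV}
\E_xU_p(T)\ll x^{-\nu}e^{CT},\qquad\E_x|V_p(T)|\ll e^{-\kappa T}.
\end{equation}

\smallskip\noindent\textbf{Part (i).}
We may assume $y\geqslant C_0+1$. Take
$$
T=\min\Big\{e^{y-C_0-1},\ \frac{\nu}{2C}\log x\Big\}.
$$
The first term on the right of \eqref{eq:split} is at most $y-1$ in absolute value. Thus $|\xi_p|>y$ forces $U_p(T)+|V_p(T)|>1$. By \eqref{eq:UV} and Markov's inequality, this happens for a proportion $O(x^{-\nu/2}+e^{-\kappa T})$ of $\mathcal P(x)$, which is the stated bound. For the last assertion, take $y=\log\log x$ and sum over dyadic ranges.

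\smallskip\noindent\textbf{Part (ii).}
The variables $\varepsilon(D)$ are orthonormal. Hence $\sum_D\mu_t(\Gamma_D)\varepsilon(D)$ has squared $L^2$-norm $\sum_D\mu_t(\Gamma_D)^2$. This is $O(t^2)$ for $t\leqslant1$ by \eqref{eq:small}, and $O(e^{-c_1t})$ for $t\geqslant1$ by Lemma \ref{lem:square}. Minkowski's inequality gives $\sum_DW(D)^2<\infty$. It also shows that the times $t>T$ contribute $O(e^{-c_1T/2})$ to $\xi$ in $L^2$.

Put $\varepsilon(\gamma)=\varepsilon(D)$ for $\gamma\in\Gamma_D$, and $\varepsilon(\gamma)=0$ if $d(\gamma)=0$. Define the finite sums
$$
\xi_p^{T,N}=-\sum_{|\gamma|\leqslant N}w_T(\gamma)\leg{d(\gamma)}p,\qquad\xi^{T,N}=-\sum_{|\gamma|\leqslant N}w_T(\gamma)\varepsilon(\gamma).
$$
By \eqref{eq:split}, \eqref{eq:UV} and the preceding paragraph,
$$
\limsup_{x\to\infty}\E_x|\xi_p-\xi_p^{T,N}|+\E|\xi-\xi^{T,N}|\ll e^{-\kappa T}+e^{-c_1T/2}+\sum_{|\gamma|>N}w_T(\gamma).
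$$
The right side can be made arbitrarily small by choosing first $T$ and then $N$.

Now fix $T$ and $N$. For all large $p$ and all $\gamma\in\Gamma_D$ with $|\gamma|\leqslant N$, we have $\leg{d(\gamma)}p=\leg Dp$. Moreover $\E_x\leg Dp\to0$ for each square-free $D\neq1$. So any finitely many of the symbols $\leg{-1}p,\leg2p,\leg3p,\dots$ are asymptotically independent uniform signs, and $\xi_p^{T,N}$ converges in distribution to $\xi^{T,N}$. These variables are uniformly bounded. It follows that $\E_xf(\xi_p)\to\E f(\xi)$ for every Lipschitz function $f$. This proves (ii), since $\E\xi=-W(1)$.

\smallskip\noindent\textbf{Part (iii).}
By Lemma \ref{lem:square}, $\sum_D\mu_t(\Gamma_D)\to1$ as $t\to\infty$. Hence $\sum_DW(D)=\infty$. Consider the event that $\varepsilon(-1)=1$ and $\varepsilon(q)=1$ for all primes $q\leqslant z$. It has positive probability. The conditional mean of $\xi$ on this event is $-\sum W(D)$, summed over those $D$ with no prime factor exceeding $z$. This tends to $-\infty$ as $z\to\infty$. So $\xi$ is unbounded below, and the remaining assertions follow from (ii).
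\end{proof}

\begin{remark}\label{rem:all}
For an individual prime, take $T=\frac{\nu}{2C}\log p$ in \eqref{eq:split}. Lemma \ref{lem:fix} and \eqref{eq:w} give $U_p(T)\ll p^{1-\nu/2}$, and Lemma \ref{lem:det} gives $V_p(T)\ll pe^{-c_0T}$. This is the bound $\xi_p=O(p^{1-c})$ from the introduction.
\end{remark}

\subsection{Elements that are central modulo a large prime}

\begin{prop}\label{prop:central}
For every $\sigma>0$ there is $c_2>0$ such that, for all $t\geqslant1$, the set
$$
\mathcal B=\{\gamma\in\Gamma:\gamma\equiv\pm1\ (\mathrm{mod}\ p)\text{ for some prime }p>e^{\sigma t}\}
$$
satisfies $m_t(\mathcal B)\ll_\sigma e^{-c_2t}$.
\end{prop}

\begin{proof}
Put $u=\eta t$, where $\eta\in(0,1/2)$ is a small constant depending on $\sigma$. We may assume that $t$ is large in terms of $\eta$. By Lemma \ref{lem:heat}(i),
$$
m_t(\mathcal B)\ll\sum_{\alpha\beta\in\mathcal B}m_{t-u}(\alpha)\,m_u(\beta).
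$$

\noindent\textbf{Step 1: level sets.}
By Lemma \ref{lem:heat}(ii), we may restrict to $|\alpha|\leqslant At$ and $|\beta|\leqslant Au$ at a cost of $O(e^{-u})$. There are at most $e^{C_1u}$ such $\beta$, for some constant $C_1$. At the same cost we may therefore assume that $m_u(\beta)\geqslant e^{-(C_1+1)u}$. Divide the remaining $\beta$ into $O(u)$ non-empty sets $S$, on each of which $1/N\leqslant m_u(\beta)<2/N$ for some $N$. Lemma \ref{lem:heat}(ii) and (iii) give
$$
|S|\ll N,\qquad e^{c_0u}\ll N\ll e^{(C_1+1)u}.
$$
We fix one of these sets.

If $\eta$ is small, then $2Q^{2\lceil Au\rceil}<e^{\sigma t}$. By \eqref{eq:height}, two elements of $S$ that are congruent up to sign modulo a prime $p>e^{\sigma t}$ are then equal up to sign. Consequently,
\begin{equation}\label{eq:two}
\#\{\beta\in S:\alpha\beta\equiv\pm1\ (\mathrm{mod}\ p)\}\leqslant2\qquad(\alpha\in\Gamma,\ p>e^{\sigma t}).
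\end{equation}

\noindent\textbf{Step 2: the auxiliary polynomial.}
Put $n=\lceil At\rceil$ and $K=\lceil(24|S|)^{1/3}\rceil$, so that $K\ll N^{1/3}$. Polynomials in three variables of degree at most $K$ have $\binom{K+3}3\geqslant4|S|$ coefficients. The conditions
$$
Q^{nK}P(\pm v(\beta))=0\qquad(\beta\in S)
$$
are at most $2|S|$ linear equations in these coefficients. By \eqref{eq:height}, their own coefficients are integers bounded by $Q^{2nK}$. Siegel's lemma provides a non-zero solution $P$ with integer coefficients of size $e^{O(Kt)}$. We may take these coefficients to have no common factor.

\smallskip\noindent\textbf{Step 3: the elements with $P(v(\alpha))\neq0$.}
Suppose that $\alpha\beta\equiv\pm1\pmod p$ for some $\beta\in S$. Then $v(\alpha)\equiv\mp v(\beta)\pmod p$. Hence $p$ divides $Q^{nK}P(v(\alpha))$, which is a non-zero integer of size $e^{O(Kt)}$. For given $\alpha$ there are $O(Kt)$ such primes. By \eqref{eq:two},
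$$
m_u(\{\beta\in S:\alpha\beta\in\mathcal B\})\ll\frac{Kt}N\ll tN^{-2/3}\ll t\,e^{-2c_0u/3}.
$$

\noindent\textbf{Step 4: the elements with $P(v(\alpha))=0$.}
Choose a prime $\ell\asymp e^{c_0t/6}$. The reduction of $P$ modulo $\ell$ is non-zero, so it has at most $K\ell^2$ zeros in $\F_\ell^3$. These come from at most $2K\ell^2$ elements of $\SL_2(\F_\ell)$. Since $t-u\geqslant t/2$, Lemma \ref{lem:heat}(iii) gives
$$
m_{t-u}(\{\alpha:P(v(\alpha))=0\})\ll K\ell^2\big(\ell^{-3}+e^{-c_0t/2}\big)\ll Ke^{-c_0t/6}.
$$
If $\eta$ is small enough, then $K\ll e^{(C_1+1)u/3}\leqslant e^{c_0t/12}$.

Summing over the sets $S$, we conclude that
$$
m_t(\mathcal B)\ll e^{-u}+u\big(t\,e^{-2c_0u/3}+e^{-c_0t/12}\big).
$$
As $u=\eta t$, this proves the proposition.
\end{proof}

\subsection{The Legendre symbols}

\begin{proof}[Proof of Lemma \ref{lem:square}]
We may assume that $t$ is large. Choose a prime $\ell\asymp e^{c_0t/3}$. At most $\ell^2+\ell$ elements of $\SL_2(\F_\ell)$ have a given trace. By Lemma \ref{lem:heat}(iii), for every $\tau\in\Z[1/Q]$,
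\begin{equation}\label{eq:onetrace}
m_t(\{\gamma:\tr\gamma=\tau\})\ll e^{-c_0t/3}.
\end{equation}
Taking $\tau=\pm2$ gives the second assertion.

For the first, we may restrict to $|\gamma|\leqslant At$ by Lemma \ref{lem:heat}(ii). In view of \eqref{eq:onetrace}, it suffices to show that such elements of $\Gamma_D$ have $t^{O(1)}$ distinct traces, uniformly in $D$.

Write $\tr\gamma=\lambda+\lambda^{-1}$. Then $\lambda$ lies in $L=\Q(\sqrt D)$ and is a unit of $\mathcal O_L[1/Q]$. By \eqref{eq:height}, its logarithmic Weil height $h(\lambda)$ is $O(t)$. The unit group has at most $6$ torsion elements, and its rank is at most $r=1+2\omega(Q)$, where $\omega(Q)$ is the number of primes dividing $Q$. The height extends to a norm on the real vector space spanned by the units modulo torsion. By Northcott's theorem, every non-torsion unit has height at least an absolute constant $h_0>0$, because $[L:\Q]\leqslant2$. Packing balls of radius $h_0/2$, we find at most $6(1+2H/h_0)^r$ units of height at most $H$. Taking $H=O(t)$ completes the proof.
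\end{proof}

\begin{lemma}[Mean square]\label{lem:mean}
Fix $\sigma,C_2>0$. There is $c_3>0$ with the following property. Let $t\geqslant1$, and let $w$ be a non-negative function on the square-free integers with $|D|\leqslant e^{C_2t}$ such that
$$
\sum_Dw(D)\ll1,\qquad\max_Dw(D)\ll e^{-c_1t}.
$$
Then, for all large $x$ with $x\geqslant e^{\sigma t}$,
$$
\E_x\Big|\sum_Dw(D)\leg Dp\Big|^2\ll e^{-c_3t}.
$$
\end{lemma}

\begin{proof}
Put $Y=4e^{2C_2t}$, and let $k$ be the least positive integer with $x^k\geqslant Y^2$. Since $x\geqslant e^{\sigma t}$, we have $k\leqslant k_0$ for a constant $k_0$. Put $\delta=e^{-c_1t/(8k_0)}$. Let $\mathcal X$ be the set of square-free $E$ with $|E|\leqslant Y/4$ and $|\E_x\leg Ep|>\delta$.

Expand the square. If $E$ is the square-free part of $DD'$, then $\leg Dp\leg{D'}p=\leg Ep$ unless $p\mid D$. The divisors of $D$ make up a proportion $O(t/x)$ of $\mathcal P(x)$. Also, $D$ and $E$ determine $D'$. Hence
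$$
\E_x\Big|\sum_Dw(D)\leg Dp\Big|^2\ll t\,e^{-\sigma t}+\delta+|\mathcal X|\,e^{-c_1t}.
$$
It remains to prove that $|\mathcal X|\ll e^{c_1t/2}$.

Suppose first that $(\log x)^{k_0}\leqslant e^{c_1t/4}$. Write
$$
\Big(\sum_{p\in\mathcal P(x)}\chi(p)\Big)^k=\sum_{n\leqslant(2x)^k}a_n\chi(n).
$$
Unique factorization gives $\sum_na_n^2\leqslant k!\,|\mathcal P(x)|^k$. By the large sieve,
$$
\big(|\mathcal X|-1\big)\,\delta^{2k}\,|\mathcal P(x)|^{2k}\ll x^k|\mathcal P(x)|^k .
$$
Therefore $|\mathcal X|\ll\delta^{-2k_0}(\log x)^{k_0}\leqslant e^{c_1t/2}$.

In the remaining case, $Y$ and $1/\delta$ are bounded by fixed powers of $\log x$. The Siegel--Walfisz theorem then shows that $\mathcal X=\{1\}$ for large $x$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $\sigma=c_0/2$. If $x\leqslant e^{\sigma t}$, then Lemma \ref{lem:det} gives $R_p(t)\ll e^{-c_0t/2}$ for every $p\in\mathcal P(x)$. So assume that $x>e^{\sigma t}$. We estimate the terms of \eqref{eq:R} in three groups.

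\smallskip\noindent\textbf{Long elements.}
By \eqref{eq:single} and Lemma \ref{lem:heat}(ii), the elements with $|\gamma|>At$ contribute $O(e^{-t})$ to $\E_x|R_p(t)|$. From now on, $|\gamma|\leqslant At$ and $\gamma\neq\pm1$.

\smallskip\noindent\textbf{Terms of weight $p$.}
These vanish unless $\gamma$ belongs to the set $\mathcal B$ of Proposition \ref{prop:central}. By \eqref{eq:single}, their contribution is
$$
\ll t\,m_t(\mathcal B)\ll t\,e^{-c_2t}.
$$

\noindent\textbf{Legendre symbols.}
Elements with $d(\gamma)=0$ contribute nothing. Let $\gamma\in\Gamma_D$ and put $n=\lceil At\rceil$. By \eqref{eq:height}, $Q^{2n}d(\gamma)$ is a non-zero integer of absolute value at most $e^{C_2t}$, for some constant $C_2$. Its square-free part is $D$. Hence $|D|\leqslant e^{C_2t}$, and $\leg{d(\gamma)}p=\leg Dp$ for all but a proportion $O(t/x)$ of $\mathcal P(x)$. Put
$$
w(D)=\mu_t(\{\gamma\in\Gamma_D:|\gamma|\leqslant At\}).
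$$
By Lemmas \ref{lem:heat} and \ref{lem:square}, this function satisfies the hypotheses of Lemma \ref{lem:mean}. The Cauchy--Schwarz inequality bounds the contribution of the Legendre symbols by
$$
O\big(t\,e^{-\sigma t}+e^{-c_3t/2}\big).
$$
Adding the three contributions proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surface}]
Here $\widetilde M$ is the hyperbolic plane and $-1\notin\Gamma$. Let $\gamma$ be primitive and $j\geqslant1$, and put $l=j\,l(\gamma)$. By the Selberg trace formula for the heat kernel \cite{McKean}, the conjugacy class of $\gamma^j$ has $\mu_t$-mass
$$
\frac{l(\gamma)}{2\sinh(l/2)}\cdot\frac{e^{-t/4-l^2/(4t)}}{\sqrt{4\pi t}} .
$$
For $s\geqslant1$, the integral of this mass against $e^{-s(s-1)t}\,dt/t$ is
$$
\frac{e^{-sl}}{j\,(1-e^{-l})}.
$$
For $s>1$, the sum of these quantities over all classes is $-\log Z_X(s)$, and the same holds on $X_0(p)$. By \eqref{eq:trace}, $R_p(t)$ is the difference between the geodesic terms of the two heat traces. Hence
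$$
\log\frac{Z_{X_0(p)}(s)}{Z_X(s)}=-\int_0^\infty e^{-s(s-1)t}R_p(t)\,\frac{dt}t\qquad(s>1).
$$
Both zeta functions have a simple zero at $s=1$. Letting $s\to1$ and using Lemma \ref{lem:det}, we obtain
$$
\frac{Z_{X_0(p)}'(1)}{Z_X'(1)}=e^{\xi_p}.
$$
Finally, $\gamma$ and $\gamma^j$ have eigenvalues generating the same field, so they lie in the same set $\Gamma_D$. Summing the integrals at $s=1$ over the classes in $\Gamma_D$ gives $W(D)=-\log Z_D$. The corollary now follows from Theorem \ref{thm:main}, the product over $D$ converging in probability.
\end{proof}

\end{document}
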